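# Cauchy and Mixed Problems for the Nonlinear Optics Equation in Critical Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlinear optics ($N$-wave) equation is solved for initial values of arbitrary size in scale invariant spaces. First, two space variables are considered. For every complex $L^2$ initial value the solution is obtained from linear integral equations, and its lifespan ends exactly at the first zero of a Fredholm determinant. Hermitian solutions are global and scatter, and a real analytic diffeomorphism of $L^2$ conjugates their flow to the linear one. Next, the mixed problem on a half-plane is solved globally with only the incoming waves prescribed. Finally, in one space variable, global existence and uniqueness on the line, and on a semi-strip without incoming waves, are proved for all locally summable Hermitian initial values.

*2020 Mathematics Subject Classification:* 35Q60; 37K15; 35L60; 35P25

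## 1 Introduction

The inverse scattering transform usually solves an integrable equation only under assumptions of smoothness, decay or smallness, or under assumptions on the spectrum. On a domain with a boundary it also tends to require more boundary values than one is free to prescribe. A.L. Sakhnovich [17] studied the second difficulty and found cases where the initial condition alone determines the solution on a semi-strip. One of them is the nonlinear optics (or $N$-wave) equation
$$[D,\varrho_t]-[\widehat D,\varrho_x]=\big[[D,\varrho],[\widehat D,\varrho]\big],\tag{1.1}$$
$$D=\operatorname{diag}\{d_1,\dots,d_m\},\quad d_1>\dots>d_m,\qquad \widehat D=\operatorname{diag}\{\widehat d_1,\dots,\widehat d_m\},\quad \widehat d_i\in\mathbb R .$$
Here $\varrho$ is an $m\times m$ matrix function. Its diagonal does not enter the equation, and we set it equal to zero. For positive $D$, $\widehat D$ such that
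$$\widehat d_1>\widehat d_2>\dots>\widehat d_m,\tag{1.2}$$
Theorem 4.2 of [17] states that there is at most one bounded, continuously differentiable solution $\varrho=\varrho^*$ on the semi-strip, provided that the Weyl function of the initial value satisfies certain asymptotic conditions. See [16] for a related existence result, and [20] for a Riemann–Hilbert representation that uses all boundary values.

In this paper we determine which data give a solution, how long it exists, and how to recover it. We work with the equation in two space variables [2],
$$[D,\varrho_t]-[\widehat D,\varrho_x]+\widehat D\varrho_yD-D\varrho_y\widehat D=\big[[D,\varrho],[\widehat D,\varrho]\big].\tag{1.3}$$
It is the compatibility condition of the auxiliary systems
$$\psi_x=D\psi_y-[D,\varrho]\psi,\qquad \psi_t=\widehat D\psi_y-[\widehat D,\varrho]\psi,\tag{1.4}$$
and its $y$-independent solutions are the solutions of (1.1). The scaling $\varrho\mapsto\mu\varrho(\mu x,\mu y,\mu t)$ preserves the norm of $L^2(\mathbb R^2)$ for (1.3) and the norm of $L^1(\mathbb R)$ for (1.1). Thus, these spaces are critical.

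The inverse scattering method for (1.1) goes back to [1, 10, 22] and was made rigorous for generic potentials in [3]. Small $L^1$ data for such quadratic systems were treated by Tartar [19]. For smooth solutions of the three-wave system see [15, Theorem 9.2.3] and [4, 21]. Equation (1.3) and the first system in (1.4) were studied in [5, 6, 11, 13, 14, 23]. In particular, Volterra factorizations and Hilbert–Schmidt scattering data are the basis of Nizhnik's theory [13, 14] (see also [9]). The strongest global result on (1.3) known to us is due to Sung and Fokas [18] (see also [7]). They proved global solvability for Schwartz class initial values that are either small or Hermitian. For another integrable equation, the defocusing Davey–Stewartson II equation, the passage to arbitrary data in the critical space $L^2$ was made by Nachman, Regev and Tataru [12].

We obtain the following results.

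- For every $L^2$ initial value, without any symmetry, the solution of (1.3) is given by a Marchenko equation. It exists precisely until a Fredholm determinant vanishes (Theorem 4.1). This gives a necessary and sufficient condition for the explosive instability.
- Hermitian $L^2$ solutions are global, are dominated pointwise by a free wave, and scatter. The wave operators are bijective and the flow is globally linearizable (Theorem 4.2). In particular, the non-explosive three-wave system with non-collinear velocities is globally solvable and asymptotically complete in $L^2(\mathbb R^n)$ for every $n\ge2$ (Corollary 4.4).
- For every ordering of distinct numbers $\widehat d_i$, the Hermitian mixed problem on a half-plane is globally solvable in $L^2$, and its solutions scatter. Only the incoming waves are prescribed on the boundary (Theorem 5.1).
- Equation (1.1) has a unique global solution for every locally summable Hermitian initial value. This holds on the line and, under (1.2), on a semi-strip, with no assumptions at infinity or on the Weyl function (Theorem 5.3).

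The form of the Marchenko equation comes from the dressing method [23], and the factorization that we use is that of Gohberg and Krein [8]. The main point is that the direct problem can be normalized so that the scattering data are an *entire* function of the potential on the whole critical space. The identities of the method then have to be checked only for small potentials, where they are identities between convergent series.

Section 2 introduces the spaces and the local theory. Section 3 deals with the direct and inverse problems, Section 4 with the Cauchy problem on the plane, and Section 5 with the half-plane and the semi-strip.

Throughout, $\overline{\mathbb R}=[-\infty,\infty]$, the indicator of a set $G$ is $1_G$, and $\|\cdot\|_{\rm op}$ is the operator norm. A map between complex Banach spaces is called entire if it is holomorphic everywhere.

## 2 Preliminaries

### 2.1 Spaces of kernels

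Let $\mathbb L=\{1,\dots,m\}\times\mathbb R$, with Lebesgue measure on each copy of $\mathbb R$, and let $H=L^2(\mathbb L)$. Points of $\mathbb L$ are denoted by $p,q,r$. A kernel $k(p,q)$ has the blocks $k_{ij}(s,s')=k((i,s),(j,s'))$. We identify kernels with integral operators in $H$, so that a product of kernels means their composition. The kernel $|k|$ is the pointwise modulus of $k$.

**Notation 2.1.** The space of Hilbert–Schmidt kernels is denoted by $\mathfrak S$. Its closure in the norm $\|k\|_{\mathfrak K}=\|\,|k|\,\|_{\rm op}$ is denoted by $\mathfrak K$. The letter $\mathfrak A$ stands for either space and $\|\cdot\|$ for its norm. The subspace of kernels with zero diagonal blocks is $\mathfrak A_0$, and $\mathfrak A_h=\{v\in\mathfrak A_0\colon v=v^*\}$.

The space $\mathfrak K$ is needed only for $L^1$ data in Theorem 5.3. The following properties are standard for $\mathfrak S$ and pass to $\mathfrak K$ by approximation.

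1. $\mathfrak A$ is a Banach $*$-algebra of compact operators, continuously embedded in $L^1_{\rm loc}$, and $\|k\|_{\rm op}\le\|k\|_{\mathfrak K}\le\|k\|_{\mathfrak S}$.
2. If $k\in\mathfrak A$ and $|l|\le|k|$, then $l\in\mathfrak A$ and $\|l\|\le\|k\|$.
3. Bounded kernels with bounded support are dense, and so are kernels of finite rank.
4. If $|k_n|\le g\in\mathfrak A$ and $k_n\to0$ a.e., then $\|k_n\|\to0$.

For the last property, write $g=g_0+g_1$ with $g_0\in\mathfrak S$ and $\|g_1\|$ small, and use $|k_n|\le\min(|k_n|,|g_0|)+|g_1|$.

For a parameter set $Z$, we denote by $\mathfrak A[Z]$ the space of Borel functions $k(z;p,q)$ that have a *majorant* $g\in\mathfrak A$. This means that, for almost every $(p,q)$,
$$|k(z;p,q)|\le g(p,q)\qquad\text{for all } z\in Z .$$
The norm is $\inf\|g\|$, and elements at distance zero are identified. Absolutely convergent series of majorants converge a.e., so $\mathfrak A[Z]$ is a Banach space. The space $H[Z]$ of functions $F(z;p)$ with a majorant in $H$ is defined in the same way.

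Since the exceptional null sets do not depend on $z$, we may substitute a Borel function $z=z(p,q)$. This substitution is a contraction from $\mathfrak A[Z]$ to $\mathfrak A$.

### 2.2 Characteristic form of the equation

For $X=(x,y,t)$ put
$$a_i(X)=y+d_ix+\widehat d_it,\qquad a=(a_1,\dots,a_m).$$
For $i\ne j$, let $X_{ij}(t;s,s')$ be the point at time $t$ where $a_i=s$ and $a_j=s'$. We call the lines $t\mapsto X_{ij}(t;s,s')$ characteristics. Along such a line, $dx/dt=-(\widehat d_i-\widehat d_j)/(d_i-d_j)$, and for $k\neq i,j$ the function $a_k$ equals
$$\sigma=\theta s+(1-\theta)s'+\kappa_{ij}^kt,\qquad \theta=\frac{d_k-d_j}{d_i-d_j}\notin\{0,1\},\qquad \kappa_{ij}^k=\frac{\Delta_{ijk}}{d_i-d_j},\tag{2.1}$$
where $\Delta_{ijk}=(d_i-d_j)\widehat d_k+(d_j-d_k)\widehat d_i+(d_k-d_i)\widehat d_j$ is totally antisymmetric.

The $(i,j)$ entry of the left-hand side of (1.3) is $(d_i-d_j)$ times the derivative of $\varrho_{ij}$ along the characteristic. The same entry of the right-hand side is $\sum_k\Delta_{ijk}\varrho_{ik}\varrho_{kj}$. Hence (1.3) means that
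$$d\varrho_{ij}=\sum_{k\ne i,j}\varrho_{ik}\varrho_{kj}\,da_k\qquad\text{on the lines } a_i={\rm const},\ a_j={\rm const}.\tag{2.2}$$
We identify $\varrho$ with the family of kernels
$$u_{ij}(t;s,s')=\varrho_{ij}\big(X_{ij}(t;s,s')\big),\qquad u_{ii}=0.\tag{2.3}$$
Then $u(t)\in\mathfrak S$ means that $\varrho(\cdot,t)\in L^2(\mathbb R^2)$, and $u=u^*$ means that $\varrho=\varrho^*$. Families that do not depend on $t$ correspond to *free waves*, that is, to solutions of (1.3) with zero right-hand side.

Let $J$ be an interval, $t_0\in J$, and let $G\subset\mathbb R^3$ be a Borel set. With $\sigma$ given by (2.1) at time $t'$, put
$$Q(u,w)_{ij}(t;s,s')=\sum_{k\ne i,j}\int_{t_0}^t1_G\big(X_{ij}(t';s,s')\big)\,u_{ik}(t';s,\sigma)\,w_{kj}(t';\sigma,s')\,\kappa_{ij}^k\,dt'$$
for $i\ne j$, and $Q_{ii}=0$. Terms with $\kappa_{ij}^k=0$ are omitted. Since $\kappa_{ij}^k\,dt'=d\sigma$, the product of majorants of $u$ and $w$ is a majorant of $Q(u,w)$. Thus,
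$$\|Q(u,w)\|\le\|u\|\,\|w\|\qquad\text{in }\mathfrak A[J].\tag{2.4}$$
This estimate is related to the Loomis–Whitney inequality and to the estimate in [19]. We consider the equation
$$u=v+Q(u,u),\qquad v\in\mathfrak A_0.\tag{2.5}$$
Unless stated otherwise, $G=\mathbb R^3$.

**Definition 2.2.** A solution of (1.3) on a compact interval $J$, with $u(t_0)=v$, is an element $u\in\mathfrak A[J]$ satisfying (2.5). A solution on an arbitrary interval is a family that is a solution on its compact subintervals.

Such a solution is absolutely continuous on almost every characteristic and satisfies (1.3) in the sense of distributions. By property 4, it is continuous in $t$ with values in $\mathfrak A$.

We call a Borel set $\Omega\subset\mathbb R^2\times[0,T]$ a *backward domain* if, together with each of its points, it contains the segments of all characteristics joining this point to the plane $t=0$. The whole layer is a backward domain. So are the cones $|(x,y)|\le R-ct$, where $c$ is the largest characteristic speed.

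**Proposition 2.3.** *Let $G$ be arbitrary.*

(a) *For each $g\in\mathfrak A$ there is $h>0$ such that (2.5) has a solution on every interval $J\ni t_0$ of length at most $h$, for every $v$ with $|v|\le g$. The solution with the initial value $\zeta v$ is holomorphic in $\zeta$ for $|\zeta|<1$ and continuous for $|\zeta|\le1$.*

(b) *If $u,\widetilde u\in\mathfrak A[0,T]$ satisfy (2.5), with $t_0=0$ and the same $v$, at the points of a backward domain $\Omega$, then $u=\widetilde u$ on $\Omega$. In particular, solutions are unique in both time directions.*

(c) *If $v=v^*$, then $u=u^*$. If, moreover, $\mathfrak A=\mathfrak S$, then the energy $E=\sum_{i\ne j}|d_i-d_j|\,\|u_{ij}(t)\|_{L^2}^2$ is conserved.*

*Proof.* We first show that for each $\delta>0$ there is $h=h(g,\delta)$ such that
$$\|Q(w,z)\|+\|Q(z,w)\|\le\delta\|z\|\tag{2.6}$$
whenever $|J|\le h$, $g$ is a majorant of $w$, and $z\in\mathfrak A[J]$. By (2.4) and property 3, we may assume that $g$ is bounded by $C$ and supported in the square $[-R,R]^2$ in each block.

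Let $\widehat z$ be a majorant of $z$. Each term of $Q(w,z)$ is bounded by
$$C\,1_{|s|\le R}\int_{|\sigma|\le R}1_{|\sigma-\theta s-(1-\theta)s'-\kappa t_0|\le|\kappa|h}\ \widehat z_{kj}(\sigma,s')\,d\sigma .$$
The Cauchy–Schwarz inequality in $\sigma$ shows that the $\mathfrak S$-norm of this kernel is $O(h^{1/2})\|\widehat z\|_{\mathfrak S}$. For the $\mathfrak K$-norm, integrate the kernel against $|f_1(s)f_2(s')|$. The integral in $s$ is taken over an interval of length $2|\kappa|h/|\theta|$, so it is $O(h^{1/2})\|f_1\|$. The remaining integral is at most $C(2R)^{1/2}\|\widehat z\|_{\mathfrak K}\|f_2\|$. The term $Q(z,w)$ is treated in the same way, using $\theta\ne1$. This proves (2.6).

Choose $\delta\le1/8$ with $\delta\|g\|\le1/16$. Then $z\mapsto Q(v+z,v+z)$ is a contraction of the ball $\|z\|\le1/8$. For the initial values $\zeta v$, its iterates are polynomials in $\zeta$ that converge uniformly. This proves (a).

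In (b), the function $z=1_\Omega(u-\widetilde u)$ satisfies $z=1_\Omega\big(Q(u,z)+Q(z,\widetilde u)\big)$. By (2.6) it vanishes on successive intervals of a fixed length.

The first statement in (c) follows from uniqueness, because $Q(u,u)^*=Q(u^*,u^*)$. For the second one, (2.5) gives
$$E(t)-E(t_0)=2\operatorname{Re}\sum_{i,j,k}(d_i-d_j)\Delta_{ijk}\int_{t_0}^t\!\!\iint1_G\,\varrho_{ik}\varrho_{kj}\varrho_{ji}\,dx\,dy\,dt'.$$
The integrals with $\Delta_{ijk}\neq0$ converge absolutely by (2.4). Both the triple product and $\Delta_{ijk}$ are invariant under cyclic permutations of the indices, while the cyclic sum of $d_i-d_j$ is zero. ∎

## 3 Direct and inverse problems

### 3.1 Marchenko equation

Let $\Lambda=\overline{\mathbb R}^{\,m}$. For $\lambda\in\Lambda$ put $\mathbb L_\lambda=\{(i,s)\colon s<\lambda_i\}$, and let $P_\lambda$ be the operator of multiplication by the indicator of $\mathbb L_\lambda$. If $B$ is compact, then $BP_\lambda$ and $P_\lambda B$ are norm continuous in $\lambda$. The operators $I-BP_\lambda$, $I-P_\lambda B$ and $I-P_\lambda BP_\lambda$ are invertible simultaneously. When they are invertible, we say that $\lambda$ is *regular* for $B$.

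For a closed set $Z\subset\Lambda$, the space $\mathfrak A[Z]$ is a Banach algebra with the product $(k\circ l)(\lambda)=k(\lambda)P_\lambda l(\lambda)$. We adjoin a unit $\mathbf 1$ to it and regard $B\in\mathfrak A$ as a constant family.

**Proposition 3.1.** *Let all points of $Z$ be regular for $B\in\mathfrak A$. Then there is a unique $K\in\mathfrak A[Z]$ such that*
$$K(\lambda)=B+BP_\lambda K(\lambda)=B+K(\lambda)P_\lambda B.\tag{3.1}$$
*The set of such $B$ is open, and $K$ depends holomorphically on $B$. For $\mathfrak A=\mathfrak S$ we have*
$$\|K\|\le\|B\|+\|B\|^2\sup_{\lambda\in Z}\|(I-P_\lambda BP_\lambda)^{-1}\|_{\rm op}.\tag{3.2}$$

*Proof.* Equalities (3.1) say that $\mathbf 1+K=(\mathbf 1-B)^{-1}$. Thus only existence and (3.2) require a proof.

Write $B=B_1+\varphi\chi$, where $\|B_1\|<1$, $\varphi$ is a row of $n$ functions from $H$, and $\chi$ is a column of $n$ such functions. The Neumann series gives the solution $K_1$ for $B_1$. Put
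$$\varphi_1=\varphi+K_1P_\lambda\varphi,\qquad \chi_1=\chi+\chi P_\lambda K_1,\qquad M(\lambda)=I_n-\chi P_\lambda\varphi_1=I_n-\chi_1P_\lambda\varphi .$$
The matrix $M(\lambda)$ is continuous in $\lambda$. It is invertible on $Z$, because $I-BP_\lambda=(I-B_1P_\lambda)(I-\varphi_1\chi P_\lambda)$. Hence $M^{-1}$ is bounded on the compact set $Z$. The entries of $\varphi_1$ and $\chi_1$ belong to $H[Z]$, and so
$$K=K_1+\varphi_1M^{-1}\chi_1\in\mathfrak A[Z].$$
Substitution verifies (3.1).

Finally, (3.1) yields $K=B+BP_\lambda(I-P_\lambda BP_\lambda)^{-1}P_\lambda B$. If $\gamma$ is the supremum in (3.2), then $|B(p,q)|+\gamma\|B(p,\cdot)\|_H\|B(\cdot,q)\|_H$ is a majorant of $K$. ∎

The next statement is a version of the Krein–Bellman formula for the derivative of a resolvent kernel.

**Proposition 3.2.** *For almost every $(p,q)$, the function $K(\cdot\,;p,q)$ is continuous on $Z$. It is absolutely continuous on every segment in $Z\cap\mathbb R^m$, and there*
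$$dK(\lambda;p,q)=\sum_kK\big(\lambda;p,(k,\lambda_k)\big)\,K\big(\lambda;(k,\lambda_k),q\big)\,d\lambda_k.\tag{3.3}$$
*For $f\in H$, the function $f_\lambda=f+K(\lambda)P_\lambda f\in H[Z]$ has the same properties for almost every $p$, with*
$$df_\lambda(p)=\sum_kK\big(\lambda;p,(k,\lambda_k)\big)\,f_\lambda(k,\lambda_k)\,d\lambda_k.\tag{3.4}$$
*Terms with constant $\lambda_k$ are omitted.*

*Proof.* Equalities (3.1) give
$$K(\lambda)P_\lambda K(\mu)=K(\lambda)-B+\big(K(\lambda)-B\big)P_\mu K(\mu)=K(\lambda)-K(\mu)+K(\lambda)P_\mu K(\mu).$$
Therefore, for almost every $(p,q)$ and all $\lambda,\mu\in Z$,
$$K(\lambda;p,q)-K(\mu;p,q)=\int\big(1_{\mathbb L_\lambda}-1_{\mathbb L_\mu}\big)(r)\,K(\lambda;p,r)K(\mu;r,q)\,dr.\tag{3.5}$$
If $g$ is a majorant of $K$, the integrand is bounded by $g(p,r)g(r,q)$, which is summable in $r$. This proves continuity.

Now sum (3.5) over a partition of a segment and let the mesh tend to zero. The functions $K(\cdot\,;p,r)$ and $K(\cdot\,;r,q)$ are continuous for almost every $r$. Hence dominated convergence gives the integrated form of (3.3). In the same way, (3.4) follows from the identity $f_\lambda-f_\mu=K(\lambda)(P_\lambda-P_\mu)f_\mu$, which is a consequence of (3.5). ∎

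For a compact interval $J$, let $Z_J$ be the closure of $a(\mathbb R^2\times J)$ in $\Lambda$, and let $Z_t=Z_{\{t\}}$. If all points of $Z_J$ are regular for $B$, we define $\Phi(B)\in\mathfrak A[J]$ by
$$\Phi(B)_{ij}(t;s,s')=K_{ij}\big(a(X_{ij}(t;s,s'));s,s'\big)\quad(i\neq j),\qquad \Phi(B)_{ii}=0.\tag{3.6}$$
Applying (3.3) along characteristics, we obtain (2.2). Thus, **$\Phi(B)$ is a solution of (1.3) on $J$.** It depends holomorphically on $B$, and $\Phi(B^*)=\Phi(B)^*$.

### 3.2 Direct problem for the auxiliary system

Fix $t$ and $v\in\mathfrak A_0$, and let $\varrho(\cdot,t)$ correspond to $v$ by (2.3). For $x\in\overline{\mathbb R}$ and $p=(i,s)$, define $\lambda^x(p)\in Z_t$ by
$$\lambda_i^x(p)=s,\qquad \lambda_k^x(p)=s+(d_k-d_i)x+(\widehat d_k-\widehat d_i)t\quad(k\ne i).$$
For finite $x$, this is the value of $a$ at the point with abscissa $x$ on the line $a_i=s$. We associate the triple $(x;i,s)$ with that point of the plane. After the substitution $\psi_i=F(x;i,a_i)$, the first system in (1.4) becomes
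$$\partial_xF(x;i,s)=\sum_{k\ne i}(d_k-d_i)\,v_{ik}(s,\lambda_k^x)\,F(x;k,\lambda_k^x),\qquad\lambda^x=\lambda^x(i,s).\tag{3.7}$$

For $1\le j\le m$, put $e_i=+\infty$ if $i<j$ and $e_i=-\infty$ if $i\ge j$. Introduce the operator
$$(V_jF)(x;i,s)=\sum_{k\ne i}\int_{e_i}^x(d_k-d_i)\,v_{ik}(s,\lambda_k^\xi)\,F(\xi;k,\lambda_k^\xi)\,d\xi .$$
It acts in $H[\overline{\mathbb R}]$, and also in $\mathfrak A[\overline{\mathbb R}]$ with respect to the first argument of the kernel. The change of variable $\sigma=\lambda_k^\xi$ shows that $\|V_j\|\le\|v\|$ in both spaces.

**Proposition 3.3.** *The operator $I-V_j$ is invertible in both spaces for every $v\in\mathfrak A_0$. For $\mathfrak A=\mathfrak S$, the norm of its inverse is at most $2^{4\|v\|^2+1}$.*

*Proof.* Choose $c$ with $d_j<c<d_{j-1}$, where $d_0=\infty$, and put $\eta=y+cx$. On a line $a_i={\rm const}$ we have $d\eta=(c-d_i)\,dx$. Hence, for every $i$, the function $\eta$ increases as $x$ moves away from $e_i$.

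Cut the plane by level lines of $\eta$ into consecutive strips $\Sigma_1,\dots,\Sigma_\nu$, in the order of increasing $\eta$, so that the part of $v$ in each strip has norm at most $1/2$. For $\mathfrak S$ this can be done with $\nu\le4\|v\|^2+1$. For $\mathfrak K$, first subtract from $v$ a kernel of norm at most $1/4$ so that the remainder lies in $\mathfrak S$.

Let $V^{(n)}$ be the operator $V_j$ built from the part of $v$ in $\Sigma_n$. The function $V^{(l)}F$ vanishes on the strips preceding $\Sigma_l$, whereas $V^{(n)}$ uses only the values of its argument on $\Sigma_n$. Thus $V^{(n)}V^{(l)}=0$ for $n<l$, and
$$I-V_j=(I-V^{(1)})(I-V^{(2)})\cdots(I-V^{(\nu)}).$$
Each factor has an inverse of norm at most $2$. ∎

Let $\Pi_j$ be the projection of $H$ onto the functions supported on the $j$th copy of $\mathbb R$. Regarding $\Pi_jf$ as constant in $x$, define
$$W(x)f=\sum_{j=1}^m\big((I-V_j)^{-1}\Pi_jf\big)(x;\cdot),\qquad x\in\overline{\mathbb R}.\tag{3.8}$$
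The $j$th summand is the solution of (3.7) whose $i$th component equals $(\Pi_jf)_i$ at $x=e_i$. This normalization is analogous to the triangular normalization of the Weyl function in [17].

The operator $f\mapsto(V_j\Pi_jf)(x;\cdot)$ has a kernel $Y_j(x)$, whose value at each point is $\pm v$ or $0$. Hence
$$W=I+\sum_j(I-V_j)^{-1}Y_j .$$
Since $V_j$ and $Y_j$ are linear in $v$, Proposition 3.3 shows that $W-I\in\mathfrak A[\overline{\mathbb R}]$ is an entire function of $v$.

Denote by $\widetilde W(x)$ the adjoint of the operator $W(x)$ built from $v^*$. It is also entire in $v$. By the choice of the points $e_i$, the operators
$$U=W(-\infty),\qquad\widetilde U=\widetilde W(-\infty)$$
are block upper and block lower triangular, respectively, with identity diagonal blocks. Thus $U^{-1}$ is a polynomial in $U$, and $\widetilde U^{-1}$ is a polynomial in $\widetilde U$.

**Definition 3.4.** The scattering data of $v$ at time $t$ are given by the kernel
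$$\Psi_t(v)=I-U^{-1}\widetilde U^{-1}.\tag{3.9}$$

The map $\Psi_t\colon\mathfrak A_0\to\mathfrak A$ is entire. For $\mathfrak A=\mathfrak S$, Proposition 3.3 gives
$$\|U-I\|+\|\Psi_t(v)\|\le C\|v\|\,{\rm e}^{C\|v\|^2},\qquad C=C(m).\tag{3.10}$$

Next, we compare $\Psi_t$ with $\Phi$ near zero. Let $\|B\|<1$, so that $K\in\mathfrak A[\Lambda]$ is given by the Neumann series. Write $q\prec_xp$ if $q\in\mathbb L_{\lambda^x(p)}$. Up to a null set of ties, this is a total order on $\mathbb L$:

- For finite $x$, it compares the ordinates of the associated points of the plane.
- For $x=-\infty$, it places the copies of $\mathbb R$ one after another in the order $m,\dots,1$.
- For $x=+\infty$, it places them in the order $1,\dots,m$.

Let $S(x)-I$ and $\widetilde S(x)-I$ have the kernels
$$K(\lambda^x(p);p,q)\,1_{q\prec_xp}\qquad\text{and}\qquad K(\lambda^x(q);p,q)\,1_{p\prec_xq},$$
respectively. Then $S(-\infty)$ is block upper triangular and $S(+\infty)$ is block lower triangular. Moreover, $\widetilde S(x)$ is the adjoint of the operator $S(x)$ built from $B^*$.

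Denote by $\mathcal N(B)$ the block diagonal part of $S(-\infty)+\widetilde S(-\infty)-2I$. It does not depend on $t$. We call $B$ *normalized* if $\|B\|<1$ and $\mathcal N(B)=0$. The kernels of $S-I$ and $\widetilde S-I$ have disjoint supports. Hence, for a normalized $B$, both $S(-\infty)$ and $\widetilde S(-\infty)$ have identity diagonal blocks, and $B^*$ is normalized too.

**Proposition 3.5.** (a) *Every sufficiently small $v\in\mathfrak A_0$ equals $\Phi(B)(t)$ for some normalized $B$.*

(b) *If $B$ is normalized and $v=\Phi(B)(t)$, then $\Psi_t(v)=B$. Moreover, for all $(x,y)\in\mathbb R^2$ and $P=P_{a(x,y,t)}$,*
$$(I-PBP)^{-1}=I-P+P\widetilde W(x)PW(x)P.\tag{3.11}$$

*Proof.* Since $K=B+O(\|B\|^2)$, the holomorphic map $B\mapsto\Phi(B)(t)+\mathcal N(B)$ has the identity as its derivative at zero. Its first summand is off-diagonal and its second summand is block diagonal. Thus (a) follows from the inverse function theorem.

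To prove (b), put $F(x;\cdot)=S(x)\Pi_jf$. In the notation of Proposition 3.2, $F(x;p)$ is the value of $(\Pi_jf)_\lambda(p)$ at $\lambda=\lambda^x(p)$. By (3.4) and (3.6), $F$ satisfies (3.7), and it is continuous up to $x=\pm\infty$ for almost every $p$. The triangular structure of $S(\pm\infty)$ and the normalization show that its $i$th component at $x=e_i$ is $(\Pi_jf)_i$. Hence $F=\Pi_jf+V_jF$, and Proposition 3.3 gives $S=W$. Applying this to $B^*$, we obtain $\widetilde S=\widetilde W$.

Now let $x\in\overline{\mathbb R}$, and let $P$ be the projection corresponding to an initial segment of the order $\prec_x$. The kernel of $(I-PBP)^{-1}-I$ is the absolutely convergent sum
$$\sum_{n\ge1}\int B(r_0,r_1)B(r_1,r_2)\cdots B(r_{n-1},r_n)\,dr_1\cdots dr_{n-1},\qquad r_0=p,\quad r_n=q,$$
where all points $r_l$ lie in this segment. Split each integral according to which of the points $r_0,\dots,r_n$ is the largest with respect to $\prec_x$. If it is $r_0$, the terms add up to $P(S-I)P$. If it is $r_n$, they add up to $P(\widetilde S-I)P$. If it is an intermediate point, they add up to $P(\widetilde S-I)P(S-I)P$. Therefore,
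$$(I-PBP)^{-1}=I-P+P\widetilde S(x)PS(x)P.$$
For $P=P_{a(x,y,t)}$ this is (3.11). For $x=-\infty$ and $P=I$ it gives $(I-B)^{-1}=\widetilde UU$, that is, $\Psi_t(v)=B$. ∎

Now we can remove the smallness assumption.

**Theorem 3.6.** *Let $v\in\mathfrak A_0$ be arbitrary, and let $B=\Psi_t(v)$. Then all points of $Z_t$ are regular for $B$, and $\Phi(B)(t)=v$.*

*Proof.* Fix $(x,y)$. Multiply the right-hand side of (3.11) by $I-PBP$ on either side. The products are entire functions of $v$, and by Proposition 3.5 they equal $I$ for small $v$. Hence (3.11) holds for all $v$.

The right-hand side of (3.11) is bounded uniformly in $(x,y)$, and $P_\lambda BP_\lambda$ is norm continuous in $\lambda$. So every point of the closure $Z_t$ is regular.

By Proposition 3.1, the map $v\mapsto\Phi(\Psi_t(v))(t)$ is now defined and holomorphic on the whole space $\mathfrak A_0$. It is the identity near zero by Proposition 3.5, and therefore it is the identity everywhere. ∎

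**Proposition 3.7.** *If $u$ is a solution of (1.3) on an interval $J$, then $\Psi_t(u(t))$ does not depend on $t\in J$.*

*Proof.* We may assume that $J$ is compact. Let $g$ be a majorant of $u$, take $h$ from Proposition 2.3(a), and let $t_0,t_1\in J$ with $|t_1-t_0|\le h$. Denote by $u^\zeta$ the solution with $u^\zeta(t_0)=\zeta u(t_0)$, $|\zeta|\le1$.

For small $\zeta$, Proposition 3.5(a) and uniqueness give $u^\zeta=\Phi(B^\zeta)$ with a normalized $B^\zeta$. Since the normalization does not depend on time, Proposition 3.5(b) yields
$$\Psi_{t_1}(u^\zeta(t_1))=B^\zeta=\Psi_{t_0}(\zeta u(t_0)).$$
The two outer expressions are holomorphic for $|\zeta|<1$ and continuous for $|\zeta|\le1$. Hence they coincide at $\zeta=1$. ∎

## 4 Nonlinear optics equation on the plane

We begin with initial values that have no symmetry.

**Theorem 4.1.** *Let $v\in\mathfrak A_0$, let $B=\Psi_0(v)$, and let $J\ni0$ be a compact interval. Equation (1.3) has a solution on $J$ with $u(0)=v$ if and only if*
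$$I-P_{a(X)}B\quad\text{is invertible for all } X\in\mathbb R^2\times J.\tag{4.1}$$
*In this case the solution is unique, depends holomorphically on $v$, and is given by*
$$\varrho_{ij}(X)=K_{ij}\big(a(X);a_i(X),a_j(X)\big),\tag{4.2}$$
*where $K$ solves the linear equation (3.1). In particular, for $\varrho(\cdot,0)\in L^2(\mathbb R^2)$ the forward lifespan equals*
$$T_+=\inf\big\{t>0\colon\ {\det}_2\big(I-P_{a(x,y,t)}B\big)=0\ \text{ for some }(x,y)\big\}.$$
*Here ${\det}_2$ is the regularized Fredholm determinant and $\inf\varnothing=\infty$.*

*Proof.* If a solution exists, then $B=\Psi_t(u(t))$ for every $t\in J$ by Proposition 3.7. Hence (4.1) follows from Theorem 3.6.

Conversely, assume (4.1). Let $\lambda=\lim a(x_n,y_n,t_n)$ be a point of $Z_J$ that does not belong to $a(\mathbb R^2\times J)$. At most one coordinate of $\lambda$ is finite, since two coordinates and $t$ determine $(x,y)$. Replacing $t_n$ by $0$ does not change the infinite coordinates of the limit. If $\lambda_i$ is finite, we keep it by replacing $y_n$ with $y_n+\widehat d_it_n$. Thus $\lambda\in Z_0$, and $\lambda$ is regular by Theorem 3.6.

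So all points of $Z_J$ are regular, and $\Phi(B)$ is a solution on $J$. Its initial value is $v$ by Theorem 3.6. Uniqueness and holomorphic dependence follow from Propositions 2.3 and 3.1. Finally, for $B\in\mathfrak S$ the operator $I-P_\lambda B$ is invertible exactly when its regularized determinant is nonzero. ∎

For Hermitian initial values, condition (4.1) always holds, and much more can be said. For $v\in\mathfrak A_h$ put
$$\mathcal R_t(v)=U+U^*-2I\in\mathfrak A_h .$$
A change of $t$ in Section 3.2 only translates each copy of $\mathbb R$ in $\mathbb L$. Hence, under the identification (2.3), all the maps $\mathcal R_t$ define one and the same transformation $\mathcal F$ of matrix functions on the plane.

**Theorem 4.2.** *Let $v\in\mathfrak A_h$.*

(a) *The solution with $u(0)=v$ exists for all $t$, is Hermitian, and belongs to $\mathfrak A[\mathbb R]$. The limits $u^\pm=\lim_{t\to\pm\infty}u(t)$ exist almost everywhere and in $\mathfrak A$. They are given by*
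$$u^\pm_{ij}(s,s')=K_{ij}(\lambda^\pm;s,s'),\qquad\lambda^\pm=\lim_{t\to\pm\infty}a\big(X_{ij}(t;s,s')\big)\in\Lambda .$$

(b) *The map $\mathcal R_t$ is a real analytic diffeomorphism of $\mathfrak A_h$ onto itself, and $\mathcal R_t(u(t))$ does not depend on $t$. In other words, $\mathcal F$ transforms the Hermitian solutions of (1.3) bijectively into the Hermitian free waves.*

(c) *For $\mathfrak A=\mathfrak S$, that is, for Hermitian initial values from $L^2(\mathbb R^2)$, we have*
$$\Big\|\sup_{t\in\mathbb R}|u(t)|\Big\|_{\mathfrak S}\le C\|v\|\,{\rm e}^{C\|v\|^2},\qquad C=C(m).\tag{4.3}$$
*The maps $v\mapsto u^\pm$ are bijections of $\mathfrak S_h$ that preserve the energy. They and their inverses are Lipschitz on bounded sets.*

*Proof.* Since $v=v^*$, we have $\widetilde U=U^*$. Hence
$$I-B=(U^*U)^{-1}\ge\|U\|_{\rm op}^{-2}I,$$
and therefore
$$\|(I-P_\lambda BP_\lambda)^{-1}\|_{\rm op}\le\max\big(1,\|U\|^2_{\rm op}\big)\qquad\text{for all }\lambda\in\Lambda.\tag{4.4}$$
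Thus $K\in\mathfrak A[\Lambda]$, and $u=\Phi(B)\in\mathfrak A[\mathbb R]$ is the required solution. The pointwise limits exist because $K$ is continuous in $\lambda$ (Proposition 3.2). Convergence in norm follows from property 4. This proves (a).

For $b\in\mathfrak A_h$, let $U_b$ be the sum of $I$ and the block upper triangular part of $b$. Put
$$\mathcal I(b)=\Phi\big(I-(U_b^*U_b)^{-1}\big)(t).$$
By the argument just given and Proposition 3.1, $\mathcal I$ is defined and real analytic on the whole of $\mathfrak A_h$. Theorem 3.6 says that $\mathcal I\circ\mathcal R_t$ is the identity. Since $\mathcal I(b)=b+O(\|b\|^2)$, the map $\mathcal I$ is a diffeomorphism near zero, and $\mathcal R_t$ is its local inverse. So $\mathcal R_t\circ\mathcal I$ is the identity near zero and, by analyticity, everywhere.

The product $U^*U$ is conserved by Proposition 3.7, and it determines $U$. Indeed, if $U_1^*U_1=U_2^*U_2$, then $U_2U_1^{-1}=(U_2^*)^{-1}U_1^*$ is both upper and lower triangular with identity diagonal blocks. This proves (b).

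Inequality (4.3) follows from (3.2), (3.10) and (4.4). By (3.10) and the Cauchy estimates, $\Psi_{t_0}$ is Lipschitz on bounded sets, uniformly in $t_0$. For two kernels $B$, $B'$ we have
$$K-K'=(\mathbf 1+K)\circ(B-B')\circ(\mathbf 1+K').$$
Consequently, two Hermitian solutions whose values at $t_0$ have norms at most $R$ satisfy
$$\|u-u'\|_{\mathfrak S[\mathbb R]}\le C(R)\,\|u(t_0)-u'(t_0)\|,\tag{4.5}$$
where $C(R)$ does not depend on $t_0$. Letting $t_0\to\pm\infty$, we see that (4.5) also holds with $u^\pm$, $(u')^\pm$ in place of $u(t_0)$, $u'(t_0)$. Together with Proposition 2.3(c), this gives injectivity, conservation of the energy and both Lipschitz estimates.

It remains to prove surjectivity. Let $w\in\mathfrak S_h$ be bounded and have bounded support. By (2.1), the integrand in $Q(w,w)$ vanishes for $|t'|\ge T$ when $T$ is large. Thus the solution with $u(\pm T)=w$ equals $w$ for $\pm t\ge T$, and so $u^\pm=w$.

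An arbitrary $w\in\mathfrak S_h$ is a limit of such kernels. By (4.5) at $t_0=\pm\infty$, the corresponding solutions converge in $\mathfrak S[\mathbb R]$. By (2.4), their limit is a solution, and it satisfies $u^\pm=w$. ∎

**Remark 4.3.** The map $v\mapsto u$ from $\mathfrak S_h$ to $\mathfrak S[\mathbb R]$ is real analytic and commutes with translations of the plane. If $\varrho(\cdot,0)\in H^k(\mathbb R^2)$, its orbit under translations is of class $C^k$ in $\mathfrak S_h$. Hence the orbit of $u$ is of class $C^k$ in $\mathfrak S[\mathbb R]$. In particular, $\sup_t\|\varrho(\cdot,t)\|_{H^k}<\infty$.

The basic physical example is the three-wave system in $\mathbb R^n$:
$$\begin{aligned}(\partial_t+\mathbf v_1\cdot\nabla)A_1&=-\gamma_1\overline{A_2}A_3,\\ (\partial_t+\mathbf v_2\cdot\nabla)A_2&=-\gamma_2\overline{A_1}A_3,\\ (\partial_t+\mathbf v_3\cdot\nabla)A_3&=\gamma_3A_1A_2.\end{aligned}\tag{4.6}$$
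Assume that $n\ge2$ and that the velocities $\mathbf v_1,\mathbf v_2,\mathbf v_3$ do not lie on one line. In the frame moving with the velocity $\mathbf v_3$, the system splits into independent systems on parallel planes. Solutions are understood in the sense of Definition 2.2, with $\mathfrak A=\mathfrak S$, on almost every such plane.

**Corollary 4.4.** *Let $\gamma_1,\gamma_2,\gamma_3>0$. Every initial value from $L^2(\mathbb R^n;\mathbb C^3)$ generates a unique global solution of (4.6), which is continuous in $t$ with values in $L^2$. The functions $A_l(\cdot+t\mathbf v_l,t)$ converge in $L^2$ as $t\to\pm\infty$. The two maps that take the initial value to these limits are homeomorphisms of $L^2(\mathbb R^n;\mathbb C^3)$.*

*Proof.* For $D=\operatorname{diag}\{1,0,-1\}$ and $\widehat D=\operatorname{diag}\{0,1,0\}$, the Hermitian equation (1.3) is (4.6) with
$$(A_1,A_2,A_3)=(\varrho_{12},\varrho_{23},\varrho_{13}),\qquad(\gamma_1,\gamma_2,\gamma_3)=(2,2,1),$$
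and with the velocities $(1,-1)$, $(-1,-1)$, $(0,0)$. A linear change of the space variables and a rescaling of the amplitudes reduce the system on each plane to this one.

We apply Theorem 4.2 on each plane. Conservation of the energy bounds the norms of $u(t)$ and $u^\pm$ on a plane from above and below by constant multiples of the norm of $v$ on that plane. Hence all the continuity and convergence statements pass to $L^2(\mathbb R^n)$ by dominated convergence in the remaining $n-2$ variables. ∎

**Remark 4.5.** The explosive case $\gamma_1,\gamma_2<0<\gamma_3$ corresponds to the reduction $\varrho=\mathcal J\varrho^*\mathcal J$, where $\mathcal J=\operatorname{diag}\{1,-1,1\}$. Blow-up does occur there. For instance, if the initial values are positive constants on a sufficiently large disc, Proposition 2.3(b) reduces the system in a cone to ordinary differential equations whose solution blows up. Theorem 4.1 gives the exact blow-up time for every initial value from $L^2(\mathbb R^2)$.

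## 5 Nonlinear optics equation on a half-plane and on a semi-strip

In this section the numbers $\widehat d_i$ are assumed to be distinct whenever a boundary is present. We consider (1.3) for $x\ge0$, $t\ge0$. For $i<j$, the waves $\varrho_{ij}$ and $\varrho_{ji}$ move to the right if $\widehat d_i<\widehat d_j$. We then call them *incoming*, and otherwise *outgoing*. The mixed problem is given by the conditions
$$\varrho(x,y,0)=\rho(x,y),\qquad\varrho_{ij}(0,y,t)=\widehat\rho_{ij}(y,t)\quad\text{for the incoming waves},\tag{5.1}$$
where $\rho=\rho^*$ and $\widehat\rho_{ji}=\overline{\widehat\rho_{ij}}$.

If a characteristic meets the domain, let $w_{ij}(s,s')$ be the value that (5.1) prescribes at its entry point. Otherwise, put $w_{ij}(s,s')=0$. Square summable data give $w\in\mathfrak S_h$.

Continue $\varrho_{ij}$ as a constant along the parts of the characteristics that lie outside the domain, and by zero on the characteristics that miss it. Then the mixed problem becomes equation (2.5) with $v=w$, $t_0=0$ and $G=\{x>0\}$. We take this equation as the definition of a solution.

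**Theorem 5.1.** *For all square summable Hermitian data (5.1), the mixed problem has a unique solution for $0\le t<\infty$. This solution is the restriction of a global Hermitian $L^2$ solution of the Cauchy problem on the plane. In particular, it has the form (4.2). As $t\to\infty$, each outgoing wave tends to zero in $L^2(\mathbb R_+\times\mathbb R)$, and each incoming wave approaches a free wave in this space.*

*Proof.* Uniqueness and local existence follow from Proposition 2.3. Let $u$ be a solution on $[0,T]$. We shall bound its norm in $\mathfrak S[0,T]$ independently of $T$. Below, $C_1$, $C_2$, $C_3$ depend only on $\|w\|$ and $D$.

If a characteristic crosses the plane $x=0$ at a time from $(0,T)$, let $b_{ij}(s,s')$ be the value of $u_{ij}$ at the crossing. Otherwise, put $b_{ij}(s,s')=0$. At a crossing, this value equals $w_{ij}$ for an incoming wave and $u_{ij}(T)$ for an outgoing wave. Hence $|b|\le|w|+|u(T)|$, and Proposition 2.3(c) gives $\|b\|\le C_1$.

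Equation (2.2) is invariant under the interchange of $(x,D)$ and $(t,\widehat D)$. After renumbering the indices so that the $\widehat d_i$ decrease, we can apply Theorem 4.2 with $x$ as the evolution variable. We obtain a Hermitian solution $\widetilde u$ on $\mathbb R^3$ that equals $b$ on the plane $x=0$ and has a majorant of norm at most $C_2$. Both $x$ and $t$ parametrize every characteristic, so $\widetilde u$ is also a solution in the sense of Definition 2.2, with the same majorant.

For $0\le t\le T$, put $u^\sharp=u$ where $x\ge0$ and $u^\sharp=\widetilde u$ where $x<0$. The two functions agree at the crossings. Thus $u^\sharp\in\mathfrak S[0,T]$ is a Hermitian solution of (1.3) on the whole plane, and $\|u^\sharp(0)\|\le\|w\|+C_2$. By uniqueness and (4.3), $\|u^\sharp\|_{\mathfrak S[0,T]}\le C_3$.

Every value of $u$ on a characteristic is either a value of $u^\sharp$ on it or the value of $w$. Therefore,
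$$\|u\|_{\mathfrak S[0,T]}\le C_3+\|w\|.$$
By monotone convergence, $u$ has a single majorant in $\mathfrak S$ on its maximal interval of existence. Proposition 2.3(a) then shows that this interval is $[0,\infty)$.

Finally, we repeat the construction of $u^\sharp$ with $T=\infty$. It represents $u$ as the restriction of a solution of the Cauchy problem. The asymptotics follow from Theorem 4.2(a), since an outgoing free wave leaves the half-plane. ∎

**Remark 5.2.** No conditions at infinity are needed for existence and uniqueness. Suppose that the data are Hermitian and that $v$ (or $w$) belongs to $\mathfrak A$ (respectively, to $\mathfrak S$) after restriction to any bounded set. Cut the data off outside discs of increasing radii and apply Theorem 4.2 or Theorem 5.1. By Proposition 2.3(b), the resulting solutions agree on an exhausting family of cones.

They define a global solution, which is unique among the solutions that have a majorant in the corresponding space on every cone. If the data do not depend on $y$, then, by uniqueness, neither does the solution. In particular, the mixed problem for (1.1) is globally and uniquely solvable for locally square summable Hermitian data.

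We now return to (1.1) and to the problem studied in [17]. Let
$$\mathcal D=\{(x,t)\colon0\le x<\infty,\ 0\le t<T\},\qquad T\le\infty .$$
By a *weak solution* on $\mathcal D$, or on $\mathbb R\times[0,T)$, we mean a function $\varrho$ such that:

- $\varrho$ and the products $\Delta_{ijk}\varrho_{ik}\varrho_{kj}$ are summable on compact subsets of the domain;
- equation (1.1) and the initial condition hold in the sense of distributions.

For $\mathcal D$, the test functions vanish near $x=0$.

**Theorem 5.3.** (a) *For every locally summable $\rho=\rho^*$ on $\mathbb R$, equation (1.1) has a unique weak solution on $\mathbb R\times[0,T)$ with $\varrho(x,0)=\rho(x)$. It is Hermitian, is continuous in $t$ with values in $L^1_{\rm loc}$, and depends continuously on $\rho\in L^1_{\rm loc}$. On any bounded set it is given by (4.2), where $B$ is the kernel of scattering data of $\rho(x)1_{x^2+y^2\le R^2}$ and $R$ is sufficiently large.*

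(b) *If (1.2) holds, the same is true on $\mathcal D$ for every $\rho=\rho^*$ that is locally summable on $[0,\infty)$. In particular, the boundary value $\varrho(0,t)$ is recovered from $\rho$ by solving the linear equations in (3.8) and (3.1).*

(c) *If the $\widehat d_i$ are distinct and (1.2) fails, then every locally square summable $\rho=\rho^*$ is the initial value of infinitely many Hermitian weak solutions on $\mathcal D$.*

*Proof.* Let $f\in L^1(\mathbb R)$. By Young's inequality, the kernel $|f(s-s')|$ defines an operator of norm at most $\|f\|_{L^1}$. Approximating $f$ by bounded functions, we see that the restriction of this kernel to a bounded set belongs to $\mathfrak K$.

For a $y$-independent function, the kernels (2.3) depend on $s$ and $s'$ only through $s-s'$. Hence $\rho(x)1_{x^2+y^2\le R^2}$ defines an element of $\mathfrak K_h$, which depends continuously on $\rho\in L^1(-R,R)$. Theorem 4.2 and Remark 5.2, with $\mathfrak A=\mathfrak K$, now give a global $y$-independent solution that is represented locally by (4.2).

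The proof of (2.4) and the embedding $\mathfrak K\subset L^1_{\rm loc}$ show that the products $\Delta_{ijk}\varrho_{ik}\varrho_{kj}$ are locally summable. So this is a weak solution. The continuity statements follow from the same embedding.

Conversely, let $\varrho$ be any weak solution. On almost every characteristic, $\varrho_{ij}$ equals its initial value plus the integral of the right-hand side of (2.2). Therefore, on a compact time interval, $|u_{ij}|$ is bounded by a locally summable function of $s-s'$. Thus $u$ has a majorant in $\mathfrak K$ on every cone, and uniqueness follows from Proposition 2.3(b). This proves (a).

Under (1.2) all waves are outgoing, so the intersection of a cone with $\{x\ge0\}$ is a backward domain. To prove existence in (b), continue $\rho$ by zero to $x<0$ and apply (a). Uniqueness is proved as above, using these backward domains. The boundary value is well defined almost everywhere, because each $\varrho_{ij}$ is continuous along almost every characteristic and the characteristics are transversal to the boundary.

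If (1.2) fails, there is at least one incoming wave. By Remark 5.2 its boundary values may be chosen freely, which proves (c). ∎

**Remark 5.4.** Theorem 5.3 shows that, for distinct $\widehat d_i$, condition (1.2) is necessary and sufficient for the initial condition to determine the solution on a semi-strip. When incoming waves are present, our results are weaker in two respects. The data must be locally square summable, and the kernel $B$ in Theorem 5.1 is constructed from the outgoing boundary values as well as from the data. We do not know whether $B$ can be found from (5.1) by linear equations alone.
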